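\documentclass[12pt,a4paper]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem1*}{Theorem 1}
\newtheorem*{theorem2*}{Theorem 2}

\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{\large{\textbf{EXCLUDED MINORS FOR EVEN CIRCUIT DECOMPOSITIONS
OF EULERIAN GRAPHS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that a $2$-connected eulerian graph with an even number
of edges can be decomposed into circuits of even length unless it
contains, as a signed minor, either the odd $K_5$ or the Petersen
graph with five odd digons in place of a perfect matching. Neither
obstruction can be omitted. The theorem contains the results of
Seymour on planar graphs, of Zhang on graphs with no $K_5$ minor,
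and of Huynh, Oum and Verdian-Rizi on graphs with no odd $K_4$
minor. More generally, in every eulerian graph free of the two
obstructions, the least number of odd circuits in a circuit
decomposition equals the number of blocks of odd size. The proof
is self-contained and uses no structure theorem for excluded
minors.
\end{abstract}

\section{Introduction}

Every eulerian graph can be decomposed into circuits, and the
simplest restriction one can place on the members of a
decomposition concerns the parity of their lengths. When the
members are allowed to be closed trails, parity is now well
understood. M\'a\v cajov\'a and \v Skoviera \cite{MS} characterised
the graphs that decompose into $k$ closed trails of odd length,
and McCarty \cite{McC} found a min-max theorem for decompositions
into odd closed trails through a common vertex, which settles both
conjectures of \cite{MS}. For closed trails the whole difficulty
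lies in making the number of odd members large, since an eulerian
trail makes it at most one.

For decompositions into circuits it is already difficult to decide
whether odd members can be avoided. A decomposition into circuits
of even length will be called an \textit{even decomposition}. It
can exist only if every block has an even number of edges. In 1981
Seymour \cite{Seymour} proved that this condition is sufficient for
planar eulerian graphs, and in 1994 Zhang \cite{Zhang} extended the
result to graphs with no $K_5$ minor. In general it is not
sufficient: $K_5$ is a counterexample, Seymour derived another one
from the Petersen graph, and there are infinite families of
$3$-connected and $4$-connected ones \cite{Rizzi,MM}. A recent
account can be found in \cite{DM}.

Ordinary minors ignore parity, and Zhang's theorem does not even
cover bipartite graphs. The natural setting is that of signed
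graphs, an unsigned graph being identified with the signed graph
whose edges are all negative. We write $-K_n$ for the all-negative
complete graph, also known as the odd $K_n$. Huynh, Oum and
Verdian-Rizi \cite{HOV} proved that the block condition is
sufficient in the absence of a $-K_4$ minor. They originally
conjectured that it is enough to exclude $-K_5$, as it is in the
theorems of Guenin \cite{Guenin} and of Geelen and Guenin \cite{GG}
on covering and packing odd circuits. Heo refuted this by showing
that Seymour's example has no $-K_5$ minor (see \cite{HOV}).

We show that this example is essentially the only reason why the
conjecture fails. A \textit{doubled Petersen graph} is a signed
graph obtained from the Petersen graph by replacing each edge of a
perfect matching with two parallel edges of opposite signs; the
other ten edges have arbitrary signs. Let $\cG$ be the class of
signed graphs which have neither $-K_5$ nor a doubled Petersen
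graph as a minor. A signed graph is \textit{even} or \textit{odd}
according to the parity of its number of negative edges. Our main
result reads as follows.

\begin{theorem1*}
Every $2$-connected even eulerian signed graph in $\cG$ can be
decomposed into even circuits.
\end{theorem1*}

Theorem~1 implies the theorems of Seymour, of Zhang, and of Huynh,
Oum and Verdian-Rizi (Corollary~\ref{cor:classes}), and none of them
is used in its proof. Among the classes closed under taking minors
and under one simple series operation, $\cG$ is the largest for
which the theorem holds (Corollary~\ref{cor:exact}). We also
determine what happens when the block condition fails.

\begin{theorem2*}
For every eulerian signed graph in $\cG$, the minimum number of odd
circuits in a circuit decomposition equals the number of odd
blocks.
\end{theorem2*}

The proof of Theorem~1 is an induction which simultaneously
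describes the graphs whose even decompositions all consist of two
circuits. The usefulness of such a description is known from the
work of Lai and Zhang \cite{LZ} on circuit covers and of Fleischner
et al.\ \cite{FBZZ} on compatible decompositions, which continues
that of Alspach, Goddyn and Zhang \cite{AGZ}. Our treatment of
separations of order two follows \cite{HOV}, and we find removable
circuits by maximising a block of the complement, in the manner of
Thomassen and Toft \cite{TT}. Removable even circuits in simple
unsigned graphs were studied by Conlon \cite{Conlon}; his theorem
does not apply here because odd digons cannot be avoided.

Section~\ref{sec:prelim} fixes the terminology.
Section~\ref{sec:minors} deals with the two obstructions and the
consequences of Theorem~1. In Section~\ref{sec:thin} we introduce
thin graphs and formulate the statement to be proved by induction.
Its proof occupies Sections~\ref{sec:reduction}
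and~\ref{sec:removable}. Theorem~2 is derived in
Section~\ref{sec:odd}, and the last section contains two remarks.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, and loops and parallel edges are permitted. An
\textit{eulerian} graph is a connected graph with all degrees even.
A \textit{circuit} is a connected $2$-regular graph, and a
\textit{digon} is a circuit of length two. We write $G-K$ for the
graph obtained from $G$ by deleting the edges of $K$ and then the
isolated vertices. For a set $X$ of vertices, $G\setminus X$ is
obtained by deleting $X$, and $d(X)$ is the number of edges with
exactly one end in $X$. If all degrees are even, then $d(X)$ is
even.

A connected graph with at least one edge is \textit{$2$-connected}
if any two of its edges lie on a common circuit. A \textit{block}
is a maximal $2$-connected subgraph; if all degrees are even, then
all blocks are eulerian. For distinct vertices $s$ and $t$, an
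\textit{$s$-$t$-chain} is a connected graph $J$ which becomes
$2$-connected when a new edge $st$ is added. The union of two
$s$-$t$-paths is an example. Every cut-vertex of $J$ separates $s$
from $t$, and every $s$-$t$-path in $J$ uses an edge of each block
of $J$. If $K$ is $2$-connected and contains $s$ and $t$, then
$J\cup K$ is $2$-connected.

In a \textit{signed graph} every edge is positive or negative.
\textit{Switching} at a vertex reverses the signs of the non-loop
edges incident with it. It preserves the parity of every eulerian
subgraph, and we do not distinguish between signed graphs that
differ by switchings. To \textit{contract} a non-loop edge $e$ we
make it positive by switching and contract it in the usual way; the
result is $G/e$. A \textit{minor} is obtained by deletions and
contractions. If an $s$-$t$-chain contains an odd circuit, then by
Menger's theorem there are two disjoint paths from $\{s,t\}$ to
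this circuit. Such a chain therefore contains $s$-$t$-paths of both
parities, and it can be reduced by deletions and contractions to an
odd digon with vertices $s$ and $t$.

An \textit{even decomposition} of a signed graph is a partition of
its edge set into even circuits. A signed graph is
\textit{admissible} if all its degrees and all its blocks are even.
Admissibility will usually be verified as follows.

\begin{lemma}\label{lem:adm}
Let an even signed graph $G$ be decomposed into $2$-connected
eulerian subgraphs. If all the odd ones lie in the same block of
$G$, then $G$ is admissible.
\end{lemma}

\begin{proof}
Every block is a union of members of the decomposition. Thus at
most one block is odd, and since $G$ is even, none is.
\end{proof}

A \textit{link} is obtained from a path of positive length by
replacing each edge with an odd digon. Suppose that the inner
vertices of a link have degree $4$ in the whole graph. In any even
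decomposition the link is traversed from end to end by two
different circuits, because none of its digons is a member of the
decomposition. If two edge-disjoint circuits or paths each contain
one edge of an odd digon, then exchanging these edges changes the
parity of both. We call this exchange a \textit{flip}.

\section{The excluded minors}\label{sec:minors}

To \textit{lengthen} an odd digon with vertices $u$ and $v$ is to
replace it with a link from $u$ to $v$ consisting of two digons and
a new inner vertex. Lengthening changes the parity of the graph.

\begin{lemma}\label{lem:closed}
The class $\cG$ is closed under taking minors and under
lengthening.
\end{lemma}

\begin{proof}
Only lengthening needs an argument. The excluded graphs are
loopless and each of their vertices has at least three neighbours,
whereas the new vertex has two. To obtain an excluded minor one must
therefore delete the new vertex or contract an edge incident with
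it. Apart from a loop, either operation gives a minor of the
original graph.
\end{proof}

\begin{proposition}\label{prop:obstructions}
The graph $-K_5$ has no even decomposition, and neither has any
graph obtained from a doubled Petersen graph by zero or more
lengthenings.
\end{proposition}

\begin{proof}
Every even circuit of $-K_5$ has four of its ten edges. The second
graph consists of two pentagons and five links. In an even
decomposition, the two circuits traversing a link use all edges at
its ends, so every circuit alternates between links and pentagon
edges. It corresponds to a circuit of the Petersen graph whose
length is divisible by $4$ and hence equals $8$. Thus it has four
of the ten pentagon edges. As $4$ does not divide $10$, neither
graph has an even decomposition.
\end{proof}

The next two statements are consequences of Theorem~1 and are not
used in its proof.

\begin{corollary}\label{cor:exact}
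Let $\mathcal{H}$ be a class of signed graphs closed under taking
minors and under lengthening. Every admissible member of
$\mathcal{H}$ has an even decomposition if and only if
$\mathcal{H}\subseteq\cG$.
\end{corollary}

\begin{proof}
Sufficiency follows by applying Theorem~1 to the blocks. For
necessity, note that $-K_5$ is admissible, and that a doubled
Petersen graph becomes admissible after at most one lengthening.
Now use Proposition~\ref{prop:obstructions}.
\end{proof}

\begin{corollary}\label{cor:classes}
An admissible signed graph has an even decomposition in each of the
following cases:
\begin{itemize}
\item[\rm (a)] its underlying graph has no $K_5$ minor;
\item[\rm (b)] it has no $-K_4$ minor;
\item[\rm (c)] it has no $-K_5$ minor, and its underlying graph has
no Petersen minor;
\item[\rm (d)] it has no $-K_5$ minor and no five vertex-disjoint
odd circuits;
\item[\rm (e)] some set of two vertices meets all its odd circuits.
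\end{itemize}
\end{corollary}

\begin{proof}
Each condition is inherited by minors and violated by $-K_5$. A
doubled Petersen graph clearly violates all of them except possibly
(b). Delete the two vertices of one digon and switch so that the six
remaining pentagon edges, which form a forest, are negative. In each
of the other four digons contract the positive edge and delete the
negative one. The result is $-K_4$.
\end{proof}

\section{Thin graphs}\label{sec:thin}

Let $G$ be a $4$-edge-connected $4$-regular graph with at least two
vertices. A \textit{$4$-set} is a set $X$ of vertices with
$d(X)=4$. To \textit{shrink} $X$ we delete the edges within $X$ and
identify its vertices. The resulting graph $G/X$ is again
$4$-edge-connected and $4$-regular. If $G$ has at least three
vertices, then the vertices of any digon form a $4$-set. We call
$G$ \textit{thin} if it can be reduced to a graph with two vertices
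by repeatedly shrinking a digon. Signs play no role in this
definition.

\begin{lemma}\label{lem:shrink}
If $G$ is thin and $X$ is a $4$-set, then $G/X$ is thin.
\end{lemma}

\begin{proof}
We use induction on the order of $G$ and may assume that $G/X$ has
at least three vertices. Let $xy$ be a digon such that $G/\{x,y\}$
is thin. If $x,y\in X$, the induction hypothesis applies directly.
If $x,y\notin X$, it shows that shrinking the digon $xy$ in $G/X$
gives a thin graph. Finally, if $x\in X$ and $y\notin X$, then
$X\cup\{y\}$ is a $4$-set. The graph $G/(X\cup\{y\})$ is thin by
induction and arises from $G/X$ by shrinking a digon.
\end{proof}

\begin{lemma}\label{lem:digon}
A thin graph with at least three vertices has a digon avoiding any
given vertex.
\end{lemma}

\begin{proof}
With three vertices the graph is a triangle with doubled edges.
Otherwise take a digon whose shrinking gives a thin graph. If it
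contains the given vertex, shrink it and apply induction to the new
vertex.
\end{proof}

We say that a signed graph is \textit{rich} if it has an even
decomposition with at least three circuits. We shall prove Theorem~1
in the following stronger form.

\begin{theorem}\label{thm:strong}
Every $2$-connected even eulerian signed graph in $\cG$ has an even
decomposition. If it is not rich, then it is a circuit or a
subdivision of a thin graph.
\end{theorem}

\section{Proof of Theorem~1: Reduction to a simple 4-regular graph}
\label{sec:reduction}

For a graph $F$ without isolated vertices put
\[
\mu(F)=2|E(F)|-|V(F)|=\sum_{v}(\deg v-1).
\]
This number decreases under contraction and on passing to a proper
subgraph, and lengthening increases it by $3$. Throughout this
section and the next, $G$ is a counterexample to
Theorem~\ref{thm:strong} with $\mu(G)$ minimum and, subject to that,
with as few pairs of adjacent vertices as possible.

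The graph $G$ is not rich and is not a circuit, so it is loopless.
It has no vertex of degree $2$, since such a vertex could be
suppressed. Every admissible $F\in\cG$ with $\mu(F)<\mu(G)$ has an
even decomposition. We record two forms of this fact.

\begin{lemma}\label{lem:min}
\begin{itemize}
\item[\rm (a)] If $C$ is an even circuit and $G-C$ is admissible,
then $G-C$ is a circuit.
\item[\rm (b)] Let $B$ be a $2$-connected eulerian minor of $G$ with
$\mu(B)\le\mu(G)-4$. For every odd digon of $B$ there is a circuit
decomposition of $B$ in which the edges of this digon lie in two
different circuits and all the other circuits are even.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise $G$ would be rich. (b) Lengthen the digon if $B$ is
odd, take an even decomposition, and undo the lengthening.
\end{proof}

\begin{proposition}\label{prop:contract}
Let $e=uv$ be an edge such that $G/e$ is admissible. Then $G-e$ can
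be decomposed into three $u$-$v$-paths of the same parity as $e$; in
particular, $u$ has degree $4$. If two paths $Q$ and $Q'$ of any such
decomposition share an inner vertex, then
\begin{itemize}
\item[\rm (a)] $Q\cup Q'$ has a cut-vertex, and
\item[\rm (b)] the image of $Q\cup Q'$ in $G/e$ is a subdivision of
a thin graph.
\end{itemize}
\end{proposition}

\begin{proof}
Assume that $e$ is positive. The graph $G/e$ has an even
decomposition, and each of these has at least three members because
the new vertex has degree at least $6$. It corresponds to a
decomposition of $G-e$ into even circuits and an odd number $p$ of
even $u$-$v$-paths.

Suppose that $G-e$ has a decomposition of the latter kind which has
at least three members but does not consist of just three paths.
Choose one with $p$ minimum. If $p=1$, then adding $e$ to the path
shows that $G$ is rich. So $p\ge3$ and there are at least four
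members. The edge $e$ together with three of the paths forms a
proper subgraph which is $2$-connected, eulerian, and even. It has
an even decomposition with at least two circuits. Deleting $e$ from
its circuit, we replace the three paths with one path and at least
one circuit. This contradicts the choice of $p$.

Hence every even decomposition of $G/e$ has exactly three circuits,
and they correspond to $u$-$v$-paths. Statement (a) follows from
Lemma~\ref{lem:min}(a) applied to the circuit formed by $e$ and the
third path. The image of $Q\cup Q'$ in $G/e$ is $2$-connected and
even, and is not a circuit. It is not rich, for otherwise $G/e$
would have an even decomposition with at least four circuits. So (b)
follows from the minimality of $G$.
\end{proof}

\begin{proposition}
The graph $G$ is $4$-regular.
\end{proposition}

\begin{proof}
Suppose that a vertex $u$ has degree at least $6$. If $G$ has only
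two vertices, it decomposes into even digons and is rich. Otherwise
$u$ has distinct neighbours $v_1$ and $v_2$ which are not
cut-vertices of the connected graph $G\setminus u$; if this graph has
several blocks, take them in two different end-blocks. If all edges
between $u$ and $v_i$ had the same sign, then contracting one of them
would leave some positive loops and one further block. This graph
would be admissible, contrary to Proposition~\ref{prop:contract}. So
there is an odd digon $D_i$ between $u$ and $v_i$ for $i=1,2$.

The graph $G-D_1$ is a $u$-$v_1$-chain, and all its edges at $u$ lie
in one block $B$. Let $t\ne u$ be the vertex at which paths from
$v_1$ enter $B$, where $t=v_1$ if $B=G-D_1$. Apply
Lemma~\ref{lem:min}(b) to $B$ and $D_2$, and let $C_1$ and $C_2$ be
the circuits containing the edges of $D_2$. Take a shortest path $W$
in $B\setminus u$ from $t$ to $C_1\cup C_2$. We may assume that it
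ends on $C_1$ and, after a flip, that $C_2$ is even.

Start at $u$, use an edge of $D_1$, follow the chain from $v_1$ to
$t$, continue along $W$, and return to $u$ along $C_1$. This circuit
of $G-C_2$ shares an edge with $D_1$, with $C_1$, and with every block
of $G-D_1$ other than $B$. Thus all these subgraphs lie in one block
of $G-C_2$, and the remaining edges are covered by even circuits of
the decomposition of $B$. By Lemma~\ref{lem:adm}, $G-C_2$ is
admissible, which contradicts Lemma~\ref{lem:min}(a).
\end{proof}

\begin{proposition}
The graph $G$ is $4$-edge-connected.
\end{proposition}

\begin{proof}
Suppose that deleting two edges leaves components $A_1$ and $A_2$.
The two edges have distinct ends $s_i$ and $t_i$ in $A_i$, and
$J_i=G-A_i$ is an $s_i$-$t_i$-chain with an eulerian trail from $s_i$
to $t_i$. It contains an $s_i$-$t_i$-path of the same parity as $J_i$:
both parities occur if $J_i$ has an odd circuit, and otherwise all
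$s_i$-$t_i$-trails have the same parity. Replacing $J_i$ with an edge
of this parity gives a smaller admissible minor of $G$. Therefore
$A_i$ decomposes into an $s_i$-$t_i$-path and at least one even
circuit. The two paths and the two deleted edges form a circuit,
which is even because $G$ is. So $G$ is rich, a contradiction.
\end{proof}

A \textit{unit} is a set of vertices which is a singleton or induces
a link; every unit is a $4$-set. Fix a partition of $V(G)$ into as
few units as possible, and let $H$ be obtained by shrinking all of
them. A vertex of $H$ is \textit{marked} if it comes from a link, and
\textit{plain} otherwise. The two edges leaving a link at the same
end form a \textit{forbidden pair}, so the four edges at a marked
vertex are divided into two forbidden pairs.

\begin{proposition}
The graph $H$ is simple.
\end{proposition}

\begin{proof}
Suppose first that $H$ has two vertices, so that $G$ is thin. If both
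are plain, $G$ decomposes into two even digons. Otherwise split the
four edges of $H$ into two pairs which are forbidden at neither
vertex. They extend to two circuits decomposing $G$, and after at
most one flip both are even. Thus $G$ is not a counterexample.

Now suppose that $H$ has at least three vertices and that units $X_1$
and $X_2$ are joined by more than one edge. There are exactly two such
edges, $e_1$ and $e_2$. Call $X_i$ \textit{transversal} if it induces
a link and $e_1$, $e_2$ leave it at different ends.

In each case below we replace a $4$-set $X\subseteq X_1\cup X_2$ with
a unit $X'$, obtaining an even $4$-regular graph $G'\in\cG$. Since
$G\setminus X$ is connected, a cut of $G'$ which splits $X'$ contains a
digon and at least one more edge. So $G'$ is $4$-edge-connected and
hence $2$-connected. It will satisfy Theorem~\ref{thm:strong} by the
choice of $G$, and we show that each of its even decompositions gives
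one of $G$ with at least as many circuits. It then follows that $G$
has an even decomposition and that $G'$ is not rich. So $G'$ is thin,
and by Lemma~\ref{lem:shrink} so is $G'/X'=G/X$. As $G/X$ will arise
from $G$ by repeatedly shrinking digons, $G$ is thin, a contradiction.

\medskip\noindent
\textbf{Case 1.} Neither unit is transversal. Then $e_1$ and $e_2$ form
a digon. It is even, because otherwise $X_1\cup X_2$ would be a unit.
Let $X$ be its vertex set, contract $e_1$, and delete $e_2$. Of the two
circuits through the new vertex, either each is completed by one edge
of the digon, or both are circuits of $G$ and the digon can be added
as a further member.

\medskip\noindent
\textbf{Case 2.} Exactly one unit, say $X_1$, is transversal. Let $p$ be
the common end of $e_1$ and $e_2$ in $X_2$, and put $X=X_1\cup\{p\}$.
Choose a path through the link $X_1$ which forms an odd circuit with
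$e_1$ and $e_2$. Contract this path and delete the other edges of the
link. If the resulting graph is odd, lengthen the digon $e_1e_2$. Either
$G'$ has fewer vertices than $G$, or $|X|=|X'|=3$ and $G'$ has fewer
pairs of adjacent vertices.

The two circuits traversing $X'$ give two paths of $G$, from $p$ to the
two ends of the link $X_1$. Close each of them by crossing $X_1$ to the
opposite end and returning to $p$ along $e_1$ or $e_2$. All the other
circuits are even, so these two have the same parity, and after at most
one flip both are even.

\medskip\noindent
\textbf{Case 3.} Both units are transversal. Put $X=X_1\cup X_2$. Let
$f_i$ and $g_i$ be the edges leaving $X$ at the ends of $e_i$ in $X_1$
and $X_2$, respectively. Delete the edges of the link $X_2$, suppress its
ends, and lengthen a digon of $X_1$ if the graph is odd. Then $G'$ has
fewer vertices than $G$. Outside $X'$, the two circuits traversing $X'$
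connect either $f_1$ with $f_2$ and $g_1$ with $g_2$, or $f_1$ with $g_2$
and $f_2$ with $g_1$.

In the first situation close them to even circuits through $X_1$ and
$X_2$, respectively. The remaining edges within $X$ form one more
circuit, which is even because $G$ is.

In the second situation let $C$ be an even circuit within $X$ which
contains $e_1$ and $e_2$. The graph $G-C$ is connected, and by
Lemma~\ref{lem:min}(a) it has a cut-vertex $t$, necessarily outside $X$.
Since $t$ is not a cut-vertex of $G$, it separates $X_1$ from $X_2$ in
$G-C$. Both connections therefore pass through $t$. By exchanging their
parts beyond $t$ we connect $f_1$ with $g_1$ and $f_2$ with $g_2$. Close
the first through $X_1$, $e_2$, and $X_2$, and the second through $X_1$,
$e_1$, and $X_2$. After at most one flip both circuits are even.
\end{proof}

Let $n\ge5$ be the order of $H$. If $e=uv$ is an edge of $G$ which
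belongs to $H$, then $d(\{u,v\})=6$. Hence $G\setminus\{u,v\}$ is
connected and $G/e$ is $2$-connected. Thus
Proposition~\ref{prop:contract} applies to every edge of $H$.

\begin{proposition}\label{prop:prime}
If $X\subseteq V(H)$ and $2\le|X|\le n-2$, then $d(X)\ge6$. In
particular, if $n\ge6$, then $H$ does not contain $K_4$.
\end{proposition}

\begin{proof}
Suppose that $d(X)=4$, and regard $X$ as a set of vertices of $G$.
Some edge $e$ of $H$ has both ends outside $X$. The three paths of
Proposition~\ref{prop:contract} visit $X$ twice altogether, and each
vertex of $X$ is met on both visits. So the visits belong to different
paths $Q$ and $Q'$, and $X$ is a $4$-set of the thin graph provided by
Proposition~\ref{prop:contract}(b). In this graph shrink the
complement of $X$ and each unit in $X$. Lemmas~\ref{lem:shrink}
and~\ref{lem:digon} give two units in $X$ joined by two edges,
although $H$ is simple.
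\end{proof}

\section{Proof of Theorem~1: Removable circuits}\label{sec:removable}

From now on we work mainly in $H$. A trail is \textit{blocked} each
time it passes through a vertex along a forbidden pair. A circuit of
$H$ is \textit{stiff} if all its vertices are plain and it is an odd
circuit of $G$. It is \textit{usable} if it is not stiff and is
blocked at most once. A circuit $D$ is \textit{removable} if $H-D$ is
$2$-connected. Our aim is to find a usable triangle and then to
determine $H$ from its neighbourhood.

\begin{lemma}\label{lem:blocked}
Every removable usable circuit which is not hamiltonian is blocked.
\end{lemma}

\begin{proof}
An unblocked usable circuit $D$ extends through the links of its
marked vertices to an even circuit $C$ of $G$. The graph $G-C$ arises
from $H-D$ by subdividing edges and replacing some vertices of degree
$4$ with links. These operations preserve $2$-connectivity, so
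Lemma~\ref{lem:min}(a) applies.
\end{proof}

\begin{lemma}\label{lem:usable}
\begin{itemize}
\item[\rm (a)] A closed trail which has a marked vertex and is blocked
at most once contains a usable circuit.
\item[\rm (b)] Let $D$ be a usable circuit with a marked vertex, and
let $f$ be a chord of $D$. Then $D+f$ contains a usable circuit shorter
than $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If the trail visits a vertex $x$ twice, split it there into two
closed trails. If $x$ is plain, keep one with a marked vertex. If $x$ is
marked, keep one that is blocked nowhere except possibly at $x$.
Repeating this, we arrive at a usable circuit.

(b) Let $m$ be the vertex at which $D$ is blocked, or any marked vertex
of $D$ if there is none. Let $D_1$ and $D_2$ be the circuits of $D+f$
through $f$, with $m\in V(D_1)$. Both are shorter than $D$. If $D_1$ is
not usable, it is blocked at an end of $f$. This end is a marked vertex
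at which $D_2$ is not blocked, and so $D_2$ is usable.
\end{proof}

\begin{lemma}\label{lem:short}
\begin{itemize}
\item[\rm (a)] Every proper eulerian subgraph of $H$ with at least one
edge has at least three vertices of degree $2$.
\item[\rm (b)] Every triangle is removable. If a $4$-circuit $D$ is not
removable, then $V(H)$ has a partition into $Z_1$, $S$, $Z_2$ such that
$|S|\le1$, no edge of $H-D$ joins $Z_1$ to $Z_2$, and each $Z_i$ contains
two opposite vertices of $D$.
\item[\rm (c)] If an edge $pq$ lies in exactly two triangles $pqr$ and
$pqs$, then the circuit $prqs$ is removable.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise the set $W$ of its vertices of degree $4$ has $d(W)\le4$
and misses at least three vertices of $H$. By
Proposition~\ref{prop:prime} we have $|W|\le1$, which is impossible in
a simple graph.

(b) Let $D$ be a non-removable circuit of length at most $4$. Let $S$ be
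empty if $H-D$ is disconnected, and let it consist of a cut-vertex of
$H-D$ otherwise. Then $S$ avoids $D$. Divide the other vertices into
non-empty sets $Z_1$ and $Z_2$ joined by no edge of $H-D$. Each $Z_i$
sends at most two edges to $S$, and $|Z_i|\ge2$ because $Z_i\cup S$ spans
a circuit. By Proposition~\ref{prop:prime}, at least four edges of $D$
join $Z_1$ to $Z_2$, and the statement follows.

(c) Otherwise take the partition from (b), with $p,q\in Z_1$, and put
$Z=Z_1\setminus\{p,q\}$. Then $d(Z)\le4$, so $|Z|\le1$. A single vertex
in $Z$ would have at most three neighbours, so $Z$ is empty. But then
$p$ and $q$ have a third common neighbour in $S$.
\end{proof}

The next step is the only place where the exclusion of $-K_5$ is used
directly.

\begin{proposition}\label{prop:stiff}
No triangle of $H$ is stiff. Consequently, every triangle of $H$ is
blocked.
\end{proposition}

\begin{proof}
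The second statement follows from the first by
Lemmas~\ref{lem:blocked} and~\ref{lem:short}(b). Suppose that $T=uvc$ is
a stiff triangle, and switch so that its edges are negative. A
\textit{splitting} is a decomposition of $G-T$ into three paths $P_{uv}$,
$P_{uc}$, $P_{vc}$ with the indicated ends, exactly one of which is odd.

Apply Proposition~\ref{prop:contract} to $uv$. The three paths are odd,
so none of them is $ucv$, and the edges $uc$ and $cv$ lie on different
ones. Deleting these two edges gives a splitting in which $P_{uv}$ is
odd. Conversely, every splitting with $P_{uv}$ odd arises from three odd
$u$-$v$-paths in this way. By Proposition~\ref{prop:contract}(a), the
$u$-$v$-chain $P_{uc}\cup P_{vc}\cup ucv$ has a cut-vertex, which can
only be $c$. Hence $P_{uc}$ and $P_{vc}$ meet only in $c$. By symmetry,
\begin{equation}\label{eq:split}
\text{in every splitting the two even paths share no inner vertex.}
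\end{equation}

Fix a splitting with $P_{uv}$ odd. Let $U$ and $W$ be the sets of inner
vertices of $P_{uc}$ and $P_{vc}$, respectively. They are non-empty, they
partition $V(G)\setminus V(T)$, and all their vertices lie on $P_{uv}$.
An odd digon would have one edge on $P_{uv}$ and one on another path, and
a flip would violate (\ref{eq:split}). Thus $G=H$.

Suppose that $|W|\ge2$. Apply Proposition~\ref{prop:contract}(b) to the
paths $P_{uv}$ and $uc\cup P_{vc}$. By Lemma~\ref{lem:digon}, there is an
edge $xy$ of $P_{vc}$ with $x,y\in W$ such that the segment $I$ of
$P_{uv}$ between $x$ and $y$ has all its inner vertices in $U$. It has at
least one, as $G$ is simple. Exchange $I$ and $xy$ between the two
paths. If they have the same parity, this violates (\ref{eq:split}).
Otherwise the new $u$-$v$-path is even, so by (\ref{eq:split}) it avoids
$U$. Then $U$ is the set of inner vertices of both $I$ and $P_{uc}$, and
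$d(U)=4$. Proposition~\ref{prop:prime} gives $|U|=1$.

We have shown that $|U|=1$ or $|W|=1$. So one of the edges of $T$ at $c$
lies in a second odd triangle, and the same holds at $u$ and at $v$.
After renaming we have odd triangles $uca$ and $uvb$ different from $T$.
If $n\ge6$, there is no $K_4$. Then $a\ne b$, the neighbours of $u$ are
$v,c,a,b$, and $uc$ lies in exactly two triangles. The circuit $uvca$ is
even and, by Lemma~\ref{lem:short}(c), removable. This contradicts
Lemma~\ref{lem:blocked}. So the underlying graph of $G$ is $K_5$, and by
Lemmas~\ref{lem:blocked} and~\ref{lem:short}(b) all its triangles are
odd. This means that $G=-K_5$, which is not in $\cG$.
\end{proof}

\begin{proposition}\label{prop:remove}
Let $D_0$ be a usable circuit and let $K_0$ be a block of $H-D_0$. Then
$H-K_0$ contains a removable usable circuit.
\end{proposition}

\begin{proof}
Let $K\supseteq K_0$ be a maximal $2$-connected eulerian subgraph such
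that $R=H-K$ contains a usable circuit. It suffices to show that $R$ is
a circuit. Call a vertex of $R$ an \textit{anchor} if it lies in $K$, and
\textit{free} otherwise. Anchors have degree $2$ in $R$ and free vertices
have degree $4$. By Lemma~\ref{lem:short}(a) there are at least three
anchors. In the following claims, $D$ is any usable circuit in $R$.

\medskip\noindent
Claim 1. \textit{Each component of $R-D$ has at most one anchor and
contains no usable circuit.}

\medskip\noindent
Proof of Claim 1. If two anchors were connected in $R-D$, the block of
$H-D$ containing $K$ would be larger than $K$. This proves the first
assertion. Since $H$ is $2$-connected, it follows that every component
meets $D$. Suppose that one of them contains a usable circuit $D'$. At
least two anchors lie outside this component, and they are connected
through $D$ and the other components. This contradicts the first
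assertion for $D'$.

\medskip\noindent
Claim 2. \textit{If $D$ is not blocked at a free vertex, then $R-D$ has
no marked vertex.}

\medskip\noindent
Proof of Claim 2. Split a component of $R-D$ into closed trails,
avoiding forbidden pairs at its vertices of degree $4$. At a free vertex
on $D$ the pair of edges not in $D$ is not forbidden. So the trails can be
blocked only at the anchor. By Claim~1 and Lemma~\ref{lem:usable}(a),
none of them has a marked vertex.

\medskip\noindent
Claim 3. \textit{The circuit $D$ is not blocked at a free vertex.}

\medskip\noindent
Proof of Claim 3. Suppose that it is blocked at a free vertex $w$. Split
the component $Z$ of $R-D$ containing $w$ into closed trails as above.
They can be blocked only at $w$ and at the anchor of $Z$. By Claim~1 and
Lemma~\ref{lem:usable}(a), the trail $T$ through $w$ is blocked at both,
and the other trails have only plain vertices.

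By Lemma~\ref{lem:short}(a), $Z$ has a third vertex $z$ of degree $2$, and
$z$ lies on $D$. The other trails contain a path, possibly trivial, from
$z$ to a vertex $y$ of $T$, and $y$ is neither $w$ nor the anchor. Follow
$T$ from $w$ to $y$ in a direction that avoids the anchor, and continue to
$z$. This is an unblocked trail in $Z$ from $w$ to $D\setminus w$.

A shortest such trail is a path. Indeed, a closed part based at a plain
vertex could be omitted, and one based at a marked vertex would contain a
usable circuit by Lemma~\ref{lem:usable}(a). From the end of this path
return to $w$ along $D$, in a direction that creates no forbidden pair.
The resulting circuit $D'$ is not blocked at $w$ either, since it uses
exactly one edge of $D$ there. Thus $D'$ is usable and unblocked, while
$R-D'$ contains the marked vertex $w$. This contradicts Claim~2.

\medskip
Now let $D$ be a shortest usable circuit in $R$, and suppose that $R-D$
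has a component $Z$. By the claims, all circuits of $Z$ are stiff. Any
three internally disjoint paths with the same ends contain an even
circuit, so every block of $Z$ is a circuit. Since $Z$ has at most one
anchor, it has a block in which all vertices but at most one are free and
have degree $2$ in $Z$. These vertices lie on $D$. By
Proposition~\ref{prop:stiff} the block has length at least $4$, so it
contains two consecutive chords $xy$ and $yz$ of $D$.

By Lemma~\ref{lem:usable}(b), $D$ has no marked vertex, so it is an even
circuit of $G$. By its minimality, all circuits formed by one of the two
chords and a segment of $D$ are odd. Therefore the path $xyz$ and the
$x$-$z$-segment of $D$ avoiding $y$ form an even circuit. It is shorter
than $D$, a contradiction.
\end{proof}

A triangle will be called \textit{good} if it is blocked exactly once.
The vertex at which it is blocked is its \textit{apex}.

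\begin{proposition}\label{prop:good}
The graph $H$ contains a good triangle. If $wab$ is any good triangle
with apex $w$, then
\begin{itemize}
\item[\rm (a)] the two other edges at $b$ lie in a common good triangle,
and so do the two other edges at $a$;
\item[\rm (b)] each of the edges $wa$ and $wb$ lies in a second triangle.
\end{itemize}
\end{proposition}

\begin{proof}
There is a usable circuit $D_0$ which is not hamiltonian. If $H$ has a
marked vertex, split $H$ into unblocked closed trails and use
Lemma~\ref{lem:usable}. Otherwise delete one vertex; the rest has minimum
degree $3$ and so contains an even circuit. Apply
Proposition~\ref{prop:remove} with any block $K_0$ of $H-D_0$. The
resulting circuit is not hamiltonian, for otherwise its complement would
be a circuit, equal to $K_0$, and it would itself be equal to $D_0$.

Let $L$ be any shortest removable usable circuit. It is not hamiltonian,
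so by Lemma~\ref{lem:blocked} it is blocked at a vertex $w$. Let $a$ be
either neighbour of $w$ on $L$, and put $R=H-L$. Let $Y$ be obtained from
$R$ by identifying $w$ with $a$ and suppressing the vertices of degree $2$.

Let $N$ be the link of $G$ corresponding to $w$, with ends $w'$ and $w''$,
where $w'$ is incident with the two edges of $L$. Extend $L$ through its
other links to a circuit $L^*$ of $G$, and put $R^*=G-(L^*\cup N)$. The
graph $R^*$ is $2$-connected, meets $N$ only in $w''$, and satisfies
$\mu(R^*)\le\mu(G)-4$.

\medskip\noindent
Claim 1. \textit{The graph $Y$ is thin.}

\medskip\noindent
Proof of Claim 1. Let $w'a'$ be the edge of $G$ corresponding to $wa$.
Contract it, delete the other edges of $L^*$, and lengthen a digon of $N$
if the graph is odd. The result $G'$ consists of $R^*$ and a link from
$w''$ to $a'$. It is a $2$-connected even eulerian member of $\cG$ with
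$\mu(G')\le\mu(G)-2$.

Suppose that $G'$ is rich. Then $R^*$ decomposes into two $w''$-$a'$-paths
and a non-empty family of even circuits; let $C$ be one of these. The two
paths and $N$ form a $w'$-$a'$-chain, whose union with $L^*$ is
$2$-connected. By Lemma~\ref{lem:adm}, $G-C$ is admissible, contrary to
Lemma~\ref{lem:min}(a). So $G'$ is a subdivision of a thin graph.
Shrinking the new link and the units outside $L$ turns this thin graph
into $Y$, and Lemma~\ref{lem:shrink} proves the claim.

\medskip
Since $R$ is $2$-connected and is not a circuit, it has at least two
vertices of degree $4$. Thus $Y$ has at least three vertices, and by
Lemma~\ref{lem:digon} it has a digon avoiding the identified vertex. In
other words, there are vertices $x,y\notin V(L)$ and two $x$-$y$-paths
$S_1$ and $S_2$ in $R$ whose inner vertices lie in
$V(L)\setminus\{w,a\}$. The circuit $\Lambda=S_1\cup S_2$ can be blocked
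only at $x$ and $y$.

\medskip\noindent
Claim 2. \textit{Each $S_i$ has at most one inner vertex.}

\medskip\noindent
Proof of Claim 2. Otherwise $S_1$, say, contains a chord of $L$. By
Lemma~\ref{lem:usable}(b), $L\cup S_1$ contains a usable circuit $D$
shorter than $L$. The graph $R-S_1$ is $2$-connected, because $S_2$ is
parallel to $S_1$. Let $K$ be the block of $H-D$ containing it.
Proposition~\ref{prop:remove} gives a removable usable circuit $L'$ in
$H-K\subseteq L\cup S_1$. We have $V(L')\subseteq V(L)$, and equality
holds by the choice of $L$. Comparing degrees, we see that the connected
graph $H-L'$ consists of $R-S_1$ and one $x$-$y$-path whose inner vertices
lie outside $R-S_1$. As $K$ is eulerian and
$R-S_1\subseteq K\subseteq H-L'$, we get $K=H-L'$. But then $D=L'$,
although $D$ is shorter.

\medskip\noindent
Claim 3. \textit{The circuit $\Lambda$ is a good triangle.}

\medskip\noindent
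Proof of Claim 3. Suppose not. By Claim~2 and
Proposition~\ref{prop:stiff}, either $\Lambda$ is blocked at both $x$ and
$y$, or it is a $4$-circuit $xb_1yb_2$.

\medskip\noindent
\textbf{Case 1.} The circuit $\Lambda$ is an unblocked usable $4$-circuit.
By Lemma~\ref{lem:blocked} it is not removable. Take the partition of
Lemma~\ref{lem:short}(b), with $x,y\in Z_1$ and $b_1,b_2\in Z_2$. The
circuit $L$ lies in $H-\Lambda$ and meets $Z_2$, so it avoids $Z_1$. All
edges of $R$ leaving $Z_1\cup\{b_1,b_2\}$ end in $S$, and one of $w$ and
$a$ lies outside $Z_1\cup\{b_1,b_2\}\cup S$. This is impossible, since $R$
is $2$-connected.

\medskip\noindent
\textbf{Case 2.} The circuit $\Lambda$ is blocked, say at $x$, or is
stiff. Apply Lemma~\ref{lem:min}(b) to $R^*$, using a digon of the link at
$x$ in the former situation and the digon obtained by suppressing $b_1$
and $b_2$ in the latter. We get a circuit decomposition of $R^*$ in which
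the paths corresponding to $S_1$ and $S_2$ lie on different circuits $C_1$
and $C_2$, and all other circuits are even.

Let $W$ be a shortest path in $R^*$ from $w''$ to $C_1\cup C_2$. We may
assume that it ends at a vertex $c$ of $C_1$. The vertex $c$ is not an
inner vertex of the paths corresponding to $S_1$ and $S_2$, because those
differ from $w''$ and have degree $2$ in $R^*$. We may arrange that $C_1$
contains such an inner vertex $z$. This is automatic if $\Lambda$ is a
$4$-circuit; otherwise $\Lambda$ is blocked at $x$ and $y$, so the two paths
have the same ends in $G$ and can be exchanged. We then make $C_2$ even, by
a flip in the link at $x$ or, if $\Lambda$ is stiff, by exchanging $S_1$
and $S_2$. The circuit $C_1$ still contains $c$ and a vertex $z$ as above.

Now $N\cup W\cup C_1$ is a $w'$-$z$-chain, and both $w'$ and $z$ lie on
$L^*$. Hence $N$, $L^*$, and $C_1$ lie in one block of $G-C_2$. By
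Lemma~\ref{lem:adm}, $G-C_2$ is admissible. This contradicts
Lemma~\ref{lem:min}(a) and proves Claim~3.

\medskip
Good triangles are usable and removable, so every good triangle $wab$ can
serve as $L$. Then $\Lambda=xby$, which gives (a) for $b$. By
Lemma~\ref{lem:digon}, $Y$ also has a digon avoiding $x$. Its edges are
edges of $H$, because the only suppressed vertex is $b$. Since $H$ is
simple, they join a vertex outside $L$ to $w$ and to $a$. This gives (b)
for $wa$. The remaining statements follow by interchanging $a$ and $b$.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
We distinguish two cases according to the order of $H$.

\medskip\noindent
\textbf{Case 1.} $n\ge6$. Let $wab$ be a good triangle with apex $w$, and
let $wat$ and $wbt'$ be the triangles given by
Proposition~\ref{prop:good}(b). As there is no $K_4$, the vertex $t$ is
not adjacent to $b$ and $t'$ is not adjacent to $a$. So the neighbours of
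$w$ are $a,b,t,t'$, and $wa$ lies in exactly two triangles.

By Lemmas~\ref{lem:short}(c) and~\ref{lem:blocked} the circuit $wbat$ is
blocked, and by Proposition~\ref{prop:stiff} so is $wat$. Each can be
blocked only at $a$ or $t$. The pairs $\{ab,at\}$ and $\{aw,at\}$ are not
both forbidden, so $\{tw,ta\}$ is forbidden. This argument applies to every
good triangle and shows the following.
\begin{itemize}
\item[$(*)$] If an edge of a good triangle is incident with the apex, then
the second triangle on this edge is blocked at the vertex opposite the edge.
\end{itemize}
In particular, $\{t'w,t'b\}$ is forbidden.

Suppose that $wat$ is good. Its apex is $t$, and the second triangle on
$tw$ must be $twt'$. By $(*)$ the pair $\{t'w,t't\}$ is forbidden, which is
impossible. Hence $\{aw,at\}$ is forbidden, and by symmetry so is
$\{bw,bt'\}$.

Let $s$ be the fourth neighbour of $a$. By Proposition~\ref{prop:good}(a),
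$ats$ is a good triangle, and its apex can only be $s$. The edge $sa$ lies
in a second triangle. As $s$ is not adjacent to $w$, it is adjacent to $b$.
Proposition~\ref{prop:good}(a) for the triangle $wab$ now shows that $s$ is
also adjacent to $t'$. We have found all edges at $w,a,b,s$ and three edges
at each of $t$ and $t'$. Since $H$ is $4$-edge-connected, $tt'$ is an edge
and $H$ is the octahedron. At each vertex of the circuit $abt't$, one of
its edges forms a forbidden pair with the edge to $w$. So this circuit is
unblocked and usable, and its complement is $K_{2,4}$. This contradicts
Lemma~\ref{lem:blocked}.

\medskip\noindent
\textbf{Case 2.} $H=K_5$. All ten triangles are blocked, and each vertex
blocks at most two. So all vertices are marked and every triangle is
blocked exactly once. Label the vertices by $\mathbb{Z}_5$ so that $0$
blocks $014$ and $023$. Each other vertex blocks exactly one triangle
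containing $0$. After interchanging the labels $2$ and $3$ if necessary,
$1$ blocks $012$. Then $3$ blocks $013$, $4$ blocks $034$, and $2$ blocks
$024$. Thus at each vertex $i$ one forbidden pair leads to $i\pm1$ and the
other to $i\pm2$. It follows that $G$ is the Petersen graph with the edges
of a perfect matching replaced by links. So $G$ has a doubled Petersen
graph as a minor, contrary to $G\in\cG$.

\medskip
No counterexample exists, which proves Theorem~\ref{thm:strong} and with
it Theorem~1.
\end{proof}

\section{Proof of Theorem~2}\label{sec:odd}

Every circuit decomposition has an odd member in each odd block. In view
of Theorem~1, it remains to prove the following.

\begin{proposition}
Every $2$-connected odd eulerian signed graph $G\in\cG$ has a circuit
decomposition with exactly one odd circuit.
\end{proposition}

\begin{proof}
If $G$ has no two edge-disjoint odd circuits, any circuit decomposition
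will do. Otherwise let $K$ be a maximal $2$-connected eulerian subgraph
such that both $K$ and $G-K$ contain an odd circuit. Take a circuit
decomposition of $G-K$ with an odd member. Since $G$ is $2$-connected,
there is a sequence $C_1,\dots,C_r$ of its members in which consecutive
circuits intersect and $C_1$ and $C_r$ contain distinct vertices $s$ and
$t$ of $K$, respectively. Choose $r$ minimum. Then $J=C_1\cup\dots\cup C_r$
is an $s$-$t$-chain, so $K\cup J$ is $2$-connected. By the maximality of
$K$, all members outside $J$ are even. Hence $J$ contains an odd circuit,
$K\cup J$ is odd, and it suffices to decompose $K\cup J$.

If $r=1$, then $K$ is even and Theorem~1 applies. If $r\ge2$, the
minimality of $r$ implies that $K$ and $J$ meet only in $s$ and $t$. Each of
them is an $s$-$t$-chain containing an odd circuit. So adding an odd digon
$st$ to either of them gives a $2$-connected eulerian minor of $G$.
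Lengthen this digon if the minor is odd, and apply Theorem~1. We obtain
decompositions of both $K$ and $J$ into two $s$-$t$-paths and even circuits.
The four paths combine into two circuits, exactly one of which is odd.
\end{proof}

\section{Concluding remarks}

Geelen and Guenin \cite{GG} proved that in an eulerian signed graph with no
$-K_5$ minor the maximum number of edge-disjoint odd circuits equals the
minimum number of edges meeting all odd circuits. Any set of edge-disjoint
circuits in an eulerian graph extends to a circuit decomposition. Together
with Theorem~2, this determines both extreme values of the number of odd
circuits in a circuit decomposition of an eulerian member of $\cG$. Unlike
for closed trails \cite[Theorem~3.1]{MS}, the intermediate values of the
right parity need not occur. If every edge of a circuit of length $r\ge3$
is replaced with an odd digon, then each circuit decomposition consists
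either of the $r$ digons or of two long circuits.

Corollary~\ref{cor:exact} concerns classes closed under lengthening. We
have not determined all admissible graphs without an even decomposition
that are minimal with respect to minors alone. A doubled Petersen graph in
which both pentagons are even is odd, and becomes an obstruction only after
a digon is lengthened. It would be interesting to know whether, in
Theorem~1, it is enough to exclude this lengthened graph in its place.

\end{document}
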